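# The Del Pino–Dolbeault exponents as a threshold: a signed variation formula and the weighted Yamabe problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case showed that a Euclidean Gagliardo–Nirenberg–Sobolev (GNS) extremal is critical for the conformal GNS functional under all variations of the metric, or of the measure, only for the Del Pino–Dolbeault exponents. For all subcritical exponents, we show that the first variation is an explicit constant times a *positive* average of the linearized scalar curvature. The constant changes sign exactly at the Del Pino–Dolbeault exponents. We deduce that minimizers exist on closed manifolds on one side of this threshold. On the threshold we prove a monotonicity theorem in the dimensional parameter $m$. It shows that the weighted Yamabe problem is always solvable for every real $m\ge1$, and is unsolvable on the round sphere for every $0<m<1$. We also disprove the weighted Obata conjecture for $0<m<1$.

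## 1. Introduction

### Setting

Let $n\ge3$ and $2^*=2n/(n-2)$. Put
$$N=m+n,\qquad s_j=\frac{2(N-j)}{N-2},\qquad \xi=\frac{N-2}{4(N-1)}=\frac1{2s_1}.$$
Note that $s_0+2=2s_1$. Following [C1], we consider the parameters
$$m>0,\quad 0<k\le\tfrac{N+2}2,\qquad\text{or}\qquad m\le-n-2,\quad 0<k<\tfrac{-2m}{n-2}.$$
Put $p=\min(s_0,s_k)$ and $q=\max(s_0,s_k)$. Every pair $1\le p<q<2^*$ arises in this way. The two Del Pino–Dolbeault families [DD] correspond to $k=1$.

For a metric $g$ with scalar curvature $R$, let
$$Q_g(w)=\Big(\int|\nabla w|^2+\xi Rw^2\Big)\Big(\int|w|^{s_k}\Big)^{\frac{2m}{nk}}\Big(\int|w|^{s_0}\Big)^{-\frac{2m}{nk}-\frac{n-2}n}.$$
By conformal invariance, Case's functional for the smooth metric measure space $(M,g,v^m\,\mathrm{dvol})$ is
$$Q[g,v](w)=Q_{v^{-2}g}\big(v^{(N-2)/2}w\big).\tag{1}$$
Let $\sigma_{m,k}$ be its infimum, and let $\Lambda_{m,k}$ be the infimum for $(\mathbb R^n,dx^2)$ with $v=1$.

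The Euclidean minimizers, called *extremals*, are the optimizers of $\|w\|_q\le C\|\nabla w\|_2^\vartheta\|w\|_p^{1-\vartheta}$. After a translation, a nonnegative extremal is radial, and it is positive exactly on a set $\Omega=\{|x|<T\}$ with $T\le\infty$ (see §2). Primes denote radial derivatives.

### Previously known results

The main theorem of [C1] says that an extremal is critical for *all* variations of $g$, or for *all* variations of $v$, only when $k=1$. It gives neither the sign nor the size of the first variation when $k\ne1$. For $k=1$, Catino, Monticelli and Roncoroni [CMR] have since classified the positive critical points of the Del Pino–Dolbeault quotient on complete noncompact manifolds with $\mathrm{Ric}\ge0$.

Existence of minimizers on closed manifolds is asserted in [C1, §4]. However, minimizing sequences can concentrate, and [C2] shows that the assertion fails in general. For $k=1$ the existence question is the *weighted Yamabe problem*, for which the following is known.

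- Case [C2] proved existence when $\sigma_{m,1}<\Lambda_{m,1}$, and for all integers $m\ge0$. He proved nonexistence on the round sphere for $m=\frac12$. He predicted that the problem is always solvable for $m\ge1$, but not for $0<m<1$.
- Muñoz Posso [MP] treated manifolds of dimension $n\ge7$ that are not locally conformally flat.
- L. Cheng [Ch] proved that $\sigma_{m,1}\ge\Lambda_{m,1}$ forces flatness when $v=1$ and $|m|$ is sufficiently large.
- Wang and Zhang [WZ1, WZ2] proved that $\sigma_{1,1}=\Lambda_{1,1}$ on the round sphere. For $m=1$ they also proved Case's weighted Obata conjecture on Einstein manifolds of positive scalar curvature.

### New results

Set
$$\kappa=\frac1{2s_k}-\frac1{2s_1}=\frac{(N-2)(k-1)}{4(N-1)(N-k)}.$$
This constant has the sign of $m(k-1)$.

**Theorem A.** *Let $w\ge0$ be an extremal centered at the origin. There is a radial function $\Psi\in C^1(\mathbb R^n)$, vanishing outside $\Omega$, with*
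$$0<\Psi<w^2\ \text{ on }\Omega,\qquad (w^2)'<\Psi'<0\ \text{ on }\Omega\setminus\{0\},$$
*such that every smooth compactly supported variation $(g_\varepsilon,v_\varepsilon)$ of $(dx^2,1)$ satisfies*
$$\frac d{d\varepsilon}\Big|_0\log Q[g_\varepsilon,v_\varepsilon](w)=-\kappa\,\frac{\int\Psi\,\dot R}{\int|\nabla w|^2},\qquad \dot R=\frac d{d\varepsilon}\Big|_0R(v_\varepsilon^{-2}g_\varepsilon).\tag{2}$$

In particular, **a single variation characterizes the Del Pino–Dolbeault exponents.** Take any $\phi\in C_c^\infty(\mathbb R^n)$ such that $x\cdot\nabla\phi$ is nonpositive and not identically zero on $\Omega$. Its support may be an arbitrarily small ball about the origin. Vary either the measure by $v_\varepsilon=1+\varepsilon\phi$, or the metric by $g_\varepsilon=(1+\varepsilon\phi)^{-2}dx^2$. Then $\dot R=2(n-1)\Delta\phi$, and
$$\int\Psi\Delta\phi=-\int\Psi'\partial_r\phi<0.$$
So the derivative (2) has exactly the sign of $m(k-1)$. This contains the main theorem of [C1].

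For $k=2$, Theorem A settles a sign question from the Yamabe problem on products.

**Corollary.** *Let $m>0$, and let $U\in H^1(\mathbb R^n)$ be the positive radial solution of $-\Delta U+U=U^{(N+2)/(N-2)}$. Then*
$$-\frac1{4(N-1)}\int U^2<\xi\int U^2-\frac1{n(n+2)}\int|x|^2|\nabla U|^2<0.$$

Negativity of the middle quantity is a hypothesis of the multipeak theorem of Rey and Ruiz [RR, Theorem 1.1], who checked it numerically in low dimensions. It was proved for $m+n=4$ in [DM]. Its possible vanishing is treated as a separate case in [RV].

**Theorem B.** *Let $(M^n,g,v^m\,\mathrm{dvol})$ be closed and connected.*

1. *If $m(k-1)>0$ and $p<2+\frac4n$, then $\sigma_{m,k}<\Lambda_{m,k}$ and $\sigma_{m,k}$ is attained. The condition on $p$ is automatic unless $n=3$, $m>0$ and $2m+3k\le4$.*
2. *If $m\ge1$ or $m\le-n-2$, then $\sigma_{m,1}$ is attained. If also $m\neq1$, then $\sigma_{m,1}<\Lambda_{m,1}$.*
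3. *If $0<m<1$, then on the round sphere with $v=1$ we have $\sigma_{m,1}=\Lambda_{m,1}$, and the infimum is not attained.*

*Nonnegative minimizers are smooth and positive when $p\ge2$.*

Parts 2 and 3 confirm Case's prediction in every dimension $n\ge3$. They rest on the next result. Write $\rho_m=\sigma_{m,1}/\Lambda_{m,1}$. We include $m=0$, where $\rho_0=Y(M,[g])/Y(S^n)$ is the normalized Yamabe constant.

**Theorem C.** *Let $M$ be closed and connected. If $m\ge1$ and $\rho_m>0$, then $\rho_m\le\rho_\ell$ for every real $\ell\in[0,m)$. The inequality is strict if $\ell\ge1$.*

Case [C2] had compared parameters that differ by an integer.

Finally, the weighted Obata conjecture [C2, Conjecture 1.5] predicts the following: if $g$ is a closed Einstein metric, $v=1$ and $m\in(0,\infty)\setminus\{1\}$, then all positive critical points of $Q_g$ with $k=1$ are constant. Case proved this for critical points that are also critical in the measure. That extra hypothesis cannot be dropped.

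**Theorem D.** *For every $0<m<1$ there is an Einstein metric $g$ on $S^5$ for which $Q_g$, with $k=1$, has a nonconstant smooth positive minimizer.*

We do not settle existence for $m(k-1)<0$ or in the three-dimensional range excluded in Theorem B(1). Nor do we settle the Obata conjecture for $m>1$.

**Notation.** Write $A=\int|\nabla w|^2+\xi Rw^2$ and $I_s=\int|w|^s$. In both parameter ranges,
$$Q_g=A\,I_p^\alpha I_q^{-\beta},\qquad \alpha>0,\quad\beta=\alpha+\tfrac{n-2}n,\quad \beta q=\alpha p+2.$$

## 2. Proof of Theorem A

### The stress tensor

A radial nonincreasing extremal $w$ exists by the usual rearrangement argument. Multiplying by a constant and dilating, we arrange that
$$\frac{\alpha pA}{2I_p}=\frac{\beta qA}{2I_q}=1.\tag{3}$$
Theorem A is invariant under these operations. By subcritical regularity, $w$ is smooth on $\Omega=\{w>0\}=\{|x|<T\}$. There it solves
$$w''+\frac{n-1}rw'+f(w)=0,\qquad f=F',\quad F(w)=\frac{w^q}q-\frac{w^p}p.\tag{4}$$

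We have $w'<0$ on $(0,T)$. Indeed, at a zero of the nonpositive function $w'$ we would have $w''=0$, hence $f(w)=0$. ODE uniqueness would then make $w$ constant.

The symmetric rearrangement of an extremal is again an extremal, with equality in the Pólya–Szegő inequality. Since $w'<0$, the Brothers–Ziemer theorem [BZ] shows that every nonnegative extremal is a translate of a radial one.

Put
$$H=\tfrac12w'^2+F(w),\qquad S=dw\otimes dw-\big(\tfrac12|\nabla w|^2-F(w)\big)dx^2.$$
The radial eigenvalue of $S$ is $H$, and its tangential eigenvalue is $H-w'^2$. For a compactly supported metric variation $h$, (3) gives
$$A\,\frac d{d\varepsilon}\Big|_0\log Q_{dx^2+\varepsilon h}(w)=-\int\langle S,h\rangle+\xi\int w^2\dot R,\qquad \dot R=\operatorname{div}\operatorname{div}h-\Delta\operatorname{tr}h.\tag{5}$$

Since $w$ is a minimizer, this derivative vanishes when $h$ is a Lie derivative of $dx^2$. Thus $\operatorname{div}S=0$ distributionally on $\mathbb R^n$. In radial form, $H'=-(n-1)w'^2/r$ on all of $(0,\infty)$. Since $r^{n-1}H$ is integrable,
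$$H(r)=(n-1)\int_r^\infty\frac{w'(t)^2}t\,dt\ge0.\tag{6}$$
Consequently $w'^2=2(H-F(w))$ is continuous, and $w,H\in C^1$, even when $T<\infty$.

Define
$$\Theta(r)=\frac1{n-1}\int_r^\infty tH(t)\,dt.$$
The radial and tangential eigenvalues of $\nabla^2\Theta-(\Delta\Theta)dx^2$ are
$$-\frac{n-1}r\Theta'=H,\qquad -\Theta''-\frac{n-2}r\Theta'=H-w'^2.$$
So this tensor equals $S$, and $\int\langle S,h\rangle=\int\Theta\dot R$.

In (1), the factor $v_\varepsilon^{(N-2)/2}$ does not contribute to the first variation, because $w$ is a minimizer. Hence (5) gives
$$A\,\frac d{d\varepsilon}\Big|_0\log Q[g_\varepsilon,v_\varepsilon](w)=-\int(\Theta-\xi w^2)\,\dot R.\tag{7}$$
It remains to compare $\Theta$ with multiples of $w^2$.

### A maximum principle for Pohozaev functions

For $\nu>0$ put $c=(n-1)/\nu$, $d=c-\frac{n-2}2$, and
$$P_\nu=r^nH+c\,r^{n-1}ww'=-(n-1)r^{n-1}\Big(\Theta-\frac{w^2}{2\nu}\Big)'.\tag{8}$$
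Functions of this type are familiar from the uniqueness theory of ground states; see for example [PS]. We use a second-order equation for $P_\nu$ whose source term factors.

**Lemma 1.** *The function $P_\nu$ tends to zero at both ends of $(0,T)$, and*
$$\big(w^{-\nu}r^{1-n}P_\nu'\big)'=w^{-\nu-1}|w'|\,\big(2d\nu\,r^{-n}P_\nu-G_\nu\big),\tag{9}$$
*where*
$$G_\nu=c\Big(\Pi_\nu(p)\frac{w^p}p-\Pi_\nu(q)\frac{w^q}q\Big),\qquad \Pi_\nu(s)=(s-\nu)(s+2-2\nu).$$

*Proof.* By (4),
$$Z:=r^{1-n}P_\nu'=d\,w'^2+nF-cwf,\tag{10}$$
$$Z'=w'\Big(-2d(n-1)\frac{w'}r+(n-c-2d)f-cwf'\Big),$$
where $f'=df/dw$. Using $c\nu=n-1$, we obtain
$$\frac{wZ'}{w'}-\nu Z=-2d\nu\,r^{-n}P_\nu+(2d-n)\nu F+(2n-1-c-2d)wf-cw^2f'.$$
Now $2d-n=2c(1-\nu)$ and $2n-1-2d=c(3\nu-2)$. For a monomial $F=w^s/s$, the last three terms therefore sum to
$$-c\big(s^2-(3\nu-2)s+2\nu(\nu-1)\big)\frac{w^s}s=-c\,\Pi_\nu(s)\frac{w^s}s.$$
Multiplying by $w^{-\nu-1}w'$ proves (9).

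Clearly $P_\nu(0)=0$. If $T<\infty$, then $P_\nu(T)=0$ by (6). If $T=\infty$, then $P_\nu'$ is integrable by (10), so $P_\nu$ has a limit at infinity. Hardy's inequality shows that $P_\nu/r$ is integrable, so the limit is zero. ∎

Let $\nu_*=2(n-1)/(n-2)$, so that $d\ge0$ exactly when $\nu\le\nu_*$. Lemma 1 has the following consequence.

> (MP) If $\nu\le\nu_*$ and $G_\nu$ has a strict sign on $(0,T)$, then $P_\nu$ has the same strict sign. If $\nu<\nu_*$ and $G_\nu\equiv0$, then $P_\nu\equiv0$.

Indeed, suppose $G_\nu>0$ and $P_\nu\le0$ somewhere. Then $P_\nu$ has a nonpositive interior minimum. At that point the left side of (9) is nonnegative and the right side is negative, a contradiction. The case $G_\nu<0$ is symmetric. If $G_\nu\equiv0$ and $d>0$, the same argument excludes negative minima and positive maxima.

We apply (MP) with two values of $\nu$. Since $s_0+2=2s_1$, in both parameter ranges we have
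$$G_{s_1}=\frac{n-1}{s_1s_k}(q-p)(s_1-s_k)\,w^{s_k},\qquad G_{s_k}=-\frac{2(n-1)}{s_0s_k}(q-p)(s_1-s_k)\,w^{s_0}.$$
Also $s_1=1+s_0/2<\nu_*$, and $s_1-s_k$ has the sign of $\kappa$.

If $k=1$, then $P_{s_1}\equiv0$, so $\Theta=\xi w^2$. Both sides of (2) vanish, and we may take $\Psi=w^2/2$.

Suppose $k\ne1$. By (MP), $\kappa P_{s_1}>0$. If $s_k\le\nu_*$, then (MP) also gives $\kappa P_{s_k}<0$.

If instead $s_k>\nu_*$, then $\kappa<0$, and (10) gives
$$P_{\nu_*}'=r^{n-1}(e_qw^q-e_pw^p),\qquad e_s=\frac ns-\frac{n-2}2>0.$$
Since $w$ is strictly decreasing, this derivative vanishes at most once, and it can only change sign from positive to negative. As $P_{\nu_*}$ vanishes at both ends, it is positive. Thus $P_{s_k}>P_{\nu_*}>0$, and again $\kappa P_{s_k}<0$.

Set $\Psi=(\Theta-\xi w^2)/\kappa$. By (8),
$$P_{s_1}=-(n-1)\kappa r^{n-1}\Psi',\qquad P_{s_k}=-(n-1)\kappa r^{n-1}(\Psi-w^2)'.$$
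Hence $(w^2)'<\Psi'<0$. Integrating from $r$ to $T$ gives $0<\Psi<w^2$, and (7) becomes (2). This proves Theorem A. ∎

### Second moments

**Lemma 2.** *If $p<2+\frac4n$, then $w^2+|x|^2(|\nabla w|^2+w^p+w^q)$ is integrable, and*
$$\xi\int w^2-\frac1{6n}\int|x|^2\big(|\nabla w|^2-2F\big)=\xi\int w^2-\frac{\int|x|^2|\nabla w|^2}{n(n+2)}=-\kappa\int\Psi.\tag{11}$$

*Proof.* Integrability needs proof only when $T=\infty$. Choose $s$ with $\max(p,2)<s<2+\frac4n$. Since $H\ge0$, we have $|w'|\ge c_0w^{s/2}$ for large $r$, with $c_0>0$. Thus $w=O(r^{-2/(s-2)})$, and $w\in L^2$.

Testing (4) against $\chi^2w$, where $\chi=\min(|x|,L)$, gives
$$\int\chi^2\big(\tfrac12|\nabla w|^2+w^p-w^q\big)\le2\int w^2.$$
Outside a ball we have $w^q\le w^p/2$. Letting $L\to\infty$ proves integrability.

By (6) and Tonelli's theorem,
$$\int|x|^2H=\frac{n-1}{n+2}\int|x|^2|\nabla w|^2,\qquad\int\Theta=\frac1{n(n-1)}\int|x|^2H.$$
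Together with $|\nabla w|^2-2F=2(|\nabla w|^2-H)$, these identities give (11). ∎

*Proof of the Corollary.* Take $k=2$, so that $p=2$ and $\kappa=1/(4(N-1))$. By Kwong's uniqueness theorem [K], $U$ is the normalized extremal. Apply (11) and $0<\Psi<U^2$. ∎

## 3. Proof of Theorem B(1)

From now on $M$ is closed and connected. By (1), we may assume $v=1$. The following Aubin-type criterion is due to Case [C2] when $k=1$ and $m>0$.

**Lemma 3.** *We have $\sigma_{m,k}\le\Lambda_{m,k}$. If the inequality is strict, a nonnegative minimizer exists. If $p\ge2$, every nonnegative minimizer is smooth and positive.*

*Proof.* The first assertion follows by concentrating compactly supported Euclidean test functions at a point.

Let $w_i\ge0$ be a minimizing sequence with $I_q(w_i)=1$. If a subsequence is bounded in $H^1$, the compact embeddings into $L^2$, $L^p$ and $L^q$ give a minimizer. Otherwise $\|\nabla w_i\|_2\to\infty$, and interpolation gives $\|w_i\|_2=o(\|\nabla w_i\|_2)$. We show that this forces $\sigma_{m,k}\ge\Lambda_{m,k}$.

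Pass to a subsequence along which $w_i^q\,\mathrm{dvol}$ converges weakly to a probability measure $\mu$. Fix $\eta>0$. Cover $M$ by finitely many charts so nearly Euclidean that functions supported in one chart satisfy
$$\|\nabla w\|_2^2\,I_p^\alpha\ge(1-\eta)\Lambda_{m,k}I_q^\beta.$$
By inner regularity of $\mu$, there are finitely many cutoffs $0\le\chi_j\le1$ with disjoint supports, each within one chart, such that $\chi=\sum\chi_j$ satisfies $\int\chi^q\,d\mu\ge1-\eta$.

Apply the chart inequality to each $\chi_jw_i$, raise it to the power $1/(1+\alpha)$, and sum over $j$. Use Hölder's inequality on the left. On the right use subadditivity of $t^{\beta/(1+\alpha)}$, which holds because $\beta<1+\alpha$. This yields
$$\|\nabla(\chi w_i)\|_2^2\,I_p(w_i)^\alpha\ge(1-\eta)\Lambda_{m,k}\,I_q(\chi w_i)^\beta.$$
Since $\|\nabla(\chi w_i)\|_2^2\le(1+o(1))A(w_i)$, we get $\sigma_{m,k}\ge(1-\eta)^{1+\beta}\Lambda_{m,k}$. Let $\eta\to0$.

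If $p\ge2$, a nonnegative minimizer is bounded by subcritical regularity, and so solves $\Delta w=Vw$ with $V$ bounded. The strong maximum principle gives positivity, and smoothness follows. ∎

Assume $\kappa>0$ and $p<2+\frac4n$. If $R\le0$ everywhere, then $Q_g(1)\le0<\Lambda_{m,k}$.

Otherwise choose $x_0$ with $R_0=R(x_0)>0$. In normal coordinates at $x_0$, put $w_\varepsilon=\chi(x)w(x/\varepsilon)$. Here $w$ is the normalized extremal, and $\chi$ is a radial cutoff equal to $1$ near $0$. The spherical mean of the volume density is $1-\frac{R_0}{6n}r^2+O(r^3)$. The integrability in Lemma 2 and dominated convergence give
$$\varepsilon^{2-n}A(w_\varepsilon)=A(w)+\varepsilon^2R_0\Big(\xi\int w^2-\frac1{6n}\int|x|^2|\nabla w|^2\Big)+o(\varepsilon^2),$$
$$\varepsilon^{-n}I_s(w_\varepsilon)=I_s(w)-\frac{\varepsilon^2R_0}{6n}\int|x|^2w^s+o(\varepsilon^2)\qquad(s=p,q).$$
By (3) and (11),
$$Q_g(w_\varepsilon)=\Lambda_{m,k}\Big(1-\varepsilon^2\kappa R_0\frac{\int\Psi}{\int|\nabla w|^2}+o(\varepsilon^2)\Big).$$
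This is less than $\Lambda_{m,k}$ for small $\varepsilon$, and Lemma 3 applies.

Finally, $p<2$ when $m<0$. When $m>0$, the condition $p<2+\frac4n$ is equivalent to $2m+nk>4$, which is automatic for $k>1$ and $n\ge4$. ∎

## 4. The threshold $k=1$

Let $k=1$ and $\gamma=\gamma_m=m+\frac n2-1$. The substitution $w=u^{-(N-2)/2}$ gives $A(w)=\frac{(N-2)^2}4\mathcal F_m(u)$, where
$$\mathcal F_m(u)=\int u^{-N}\Big(|\nabla u|^2+\frac{R\,u^2}{(N-1)(N-2)}\Big).$$
By the theorem of Del Pino and Dolbeault [DD], and the sharp Sobolev inequality when $m=0$, the Euclidean infimum is attained at
$$u_*=1+\tfrac12|x|^2\quad(m\ge0),\qquad u_*=\big(1-\tfrac12|x|^2\big)_+\quad(m\le-n-2).$$

Let $a_m(u)$, $b_m(u)$ and $c_m(u)$ denote $\mathcal F_m(u)$, $\int u^{1-N}$ and $\int u^{-N}$, each divided by its value at $u_*$ on $\mathbb R^n$. Then
$$\frac{Q_g(w)}{\Lambda_{m,1}}=\rho_m(u):=a_m(u)\,b_m(u)^{2m/n}\,c_m(u)^{-2\gamma/n}.$$
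This expression is invariant under multiplication of $u$ by a constant. Its infimum over smooth positive $u$ is $\rho_m$.

### Lowering the parameter

We express the functional at a lower parameter as a fractional integral along the family $u+t$. The idea is related to Bakry's dimension-lifting argument [BGL, §6.10] and to Ledoux's use of such families [Le].

**Proposition 4.** *Let $m\ge1$, $0<\delta\le1$ and $\ell=m-\delta$. If $\rho_m>0$, then $\rho_\ell(u)\ge\rho_m$ for every smooth $u>0$. The inequality is strict unless $m=\delta=1$.*

*Proof.* Write $\gamma_\ell=\gamma-\delta>0$. On $(0,\infty)$ let
$$d\mu=\frac{t^{\delta-1}\,dt}{\mathrm B(\delta,\gamma_\ell)},$$
where $\mathrm B$ is the beta function.

*Step 1: superposition.* We have
$$\int_0^\infty t^{\delta-1}(u+t)^{-s}dt=\mathrm B(\delta,s-\delta)\,u^{\delta-s}\qquad(s>\delta).$$
Moreover $N-2>\delta$, and
$$\frac{\mathrm B(\delta,N-2-\delta)}{(N-1)(N-2)}=\frac{\mathrm B(\delta,N-\delta)}{(N-\delta-1)(N-\delta-2)}.$$
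So the gradient and curvature terms of $\mathcal F_m(u+t)$ integrate to the same multiple of the corresponding terms of $\mathcal F_\ell(u)$. It follows that
$$a_\ell(u)=\int a_m(u+t)\,d\mu,\quad b_\ell(u)=\int b_m(u+t)\,d\mu,\quad c_\ell(u)=\frac\gamma{\gamma_\ell}\int c_m(u+t)\,d\mu.\tag{12}$$
The constants here depend on neither $u$ nor $M$, so they can be read off from the Euclidean model, where
$$a_m(u_*+t)=b_m(u_*+t)=(1+t)^{-\gamma},\qquad c_m(u_*+t)=(1+t)^{-\gamma-1}.$$
In the same way, $\frac d{dt}b_m(u+t)=-\gamma\,c_m(u+t)$.

*Step 2: reduction to one variable.* Scale $u$ so that $b_m(u)=1$, and define $\tau(t)$ by $b_m(u+t)=\tau^{-\gamma}$. Then $\tau$ increases from $1$ to $\infty$, and $c_m(u+t)=\tau^{-\gamma-1}\tau'$. The inequality $\rho_m(u+t)\ge\rho_m$ becomes
$$a_m(u+t)\ge\rho_m\,\tau^{-\gamma}(\tau')^{2\gamma/n}.$$
The hypothesis $m\ge1$ says exactly that $2\gamma/n\ge1$.

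Abbreviate $b=b_\ell(u)=\int\tau^{-\gamma}d\mu$ and $c=c_\ell(u)$, and put $X=\int\tau^{-\gamma}\tau'\,d\mu$. Jensen's inequality for the probability measure $\tau^{-\gamma}d\mu/b$ gives
$$a_\ell(u)\ge\rho_mX^{2\gamma/n}b^{1-2\gamma/n}.$$
In particular $X<\infty$. Since $\frac n2-\gamma+\ell=1-\delta$, we obtain
$$\rho_\ell(u)\ge\rho_m\big(X^\gamma\,b^{1-\delta}\,c^{-\gamma_\ell}\big)^{2/n}.\tag{13}$$

*Step 3: the bracket in (13) is at least one.* Put
$$D=\frac\gamma\delta\int(\tau-1)\,\tau^{-\gamma-1}\tau'\,d\mu.$$
By (12), $X=\frac{\gamma_\ell}\gamma c+\frac\delta\gamma D$. The weighted AM–GM inequality gives $X^\gamma\ge c^{\gamma_\ell}D^\delta$.

Since $\tau^{-\gamma}=O(t^{1-N})$, integration by parts gives
$$b=\frac\gamma\delta\int t\,\tau^{-\gamma-1}\tau'\,d\mu.$$
Hölder's inequality now yields
$$D^\delta b^{1-\delta}\ge\frac\gamma\delta\int(\tau-1)^\delta t^{1-\delta}\tau^{-\gamma-1}\tau'\,d\mu=\frac{\gamma}{\delta\,\mathrm B(\delta,\gamma_\ell)}\int_1^\infty\frac{(\tau-1)^\delta}{\tau^{\gamma+1}}\,d\tau=1.$$
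With (13), this proves $\rho_\ell(u)\ge\rho_m$.

*Step 4: strictness.* Since $M$ is closed, $\tau\sim Ct^{(N-1)/\gamma}$ as $t\to\infty$. Because $N-1>\gamma$, the function $\tau$ is not affine. Jensen's inequality is therefore strict if $m>1$, and Hölder's inequality is strict if $\delta<1$. ∎

### Theorem C, and Theorem B(2) for $m\ge1$

Apply Proposition 4 in steps of length at most one, from $m$ down to $\max(\ell,1)$. If $\ell<1$, apply it once more. This proves the non-strict inequality in Theorem C.

For $\hat g=u^{-2}g$ we have $\hat R=u^2R+2(n-1)u\Delta u-n(n-1)|\nabla u|^2$. Integration by parts gives
$$n(n-1)\mathcal F_1(u)=\int\hat R\,u^{-n-1}.$$
So if $\hat R$ is constant, the quotient with $m=1$ equals $\frac{n-1}{4n}\hat R\operatorname{Vol}(\hat g)^{2/n}$. Applying this to $u_*$ gives
$$\Lambda_{1,1}=\frac{n-1}{4n}Y(S^n)=\frac{(n-1)^2}4|S^n|^{2/n}.$$

By the solution of the Yamabe problem [LP], there is a Yamabe minimizer $u_Y^{-2}g$, and $Y(M,[g])\le Y(S^n)$. Thus
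$$\rho_1\le\rho_1(u_Y)=\rho_0\le1.$$
If $\rho_1=1$, then $u_Y$ is a minimizer. Otherwise Lemma 3 provides one.

Now let $m>1$. If $\rho_m\le0$, Lemma 3 applies at once. If $\rho_m>0$, the monotonicity just proved and Proposition 4 give
$$\rho_m\le\rho_{\min(m,2)}<\rho_1(u_Y)\le1,$$
and Lemma 3 applies again.

Finally, let $1\le\ell<m$ with $\rho_m>0$. We now know that $\rho_\ell$ is attained by a smooth positive function. Proposition 4 gives $\rho_\ell>\rho_{\min(m,\ell+1)}\ge\rho_m$, which completes Theorem C. ∎

### Theorem B(3)

We use the result of Wang and Zhang that $\rho_1=1$ on the unit sphere. For completeness, here is a version of their lifting proof [WZ2].

The product $S^n\times\mathbb H^2$ is conformal to $S^{n+2}\setminus S^1$ and has scalar curvature $(n+1)(n-2)$. For $U^{-n/2}\in H^1(S^n\times\mathbb H^2)$, the sharp Sobolev inequality therefore reads
$$\int U^{-n-2}\Big(|\nabla U|^2+\frac{n-2}nU^2\Big)\ge\frac{n+2}n|S^{n+2}|^{\frac2{n+2}}\Big(\int U^{-n-2}\Big)^{\frac n{n+2}}.$$
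Take $U=u+z$, where $z=\lambda(\cosh r-1)$ in polar coordinates on $\mathbb H^2$ and $\lambda>0$. Then $|\nabla z|^2=z^2+2\lambda z$, and the radial area element is $2\pi\,dz/\lambda$. Integrating in $z$ and using $|S^{n+2}|=2\pi|S^n|/(n+1)$ gives
$$\mathcal F_1(u)+\frac{2\lambda}n\int u^{-n}\ge\frac{n+2}n\big(\lambda|S^n|\big)^{\frac2{n+2}}\Big(\int u^{-n-1}\Big)^{\frac n{n+2}}.$$
Normalize $\int u^{-n}=|S^n|$ and choose $\lambda=|S^n|^{-1}\int u^{-n-1}$. This gives $\mathcal F_1(u)\ge\int u^{-n-1}$, that is, $\rho_1(u)\ge1$.

For $0<m<1$, Proposition 4 now gives $\rho_m(u)>1$ for every smooth positive $u$. By Lemma 3, $\rho_m\le1$, and the absolute value of any minimizer would be smooth and positive. Hence $\rho_m=1$, and the infimum is not attained. ∎

### Theorem B(2) for $m\le-n-2$

By Lemma 3 it suffices to prove $\rho_m<1$, so assume $\rho_m>0$. Here $\gamma<0$. We first show that $\rho_m\le\rho_{m-1}$.

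Let $u>0$ be smooth with $b_m(u)=1$. Put $u_t=(u-t)_+$ for $0\le t<\max u$. Integrating powers of $u_t$, and identifying constants on the model as in (12), gives
$$a_{m-1}(u)=(1-\gamma)\int a_m(u_t)\,dt,\qquad b_{m-1}(u)=(1-\gamma)\int b_m(u_t)\,dt.$$
Also $c_{m-1}(u)=b_m(u)=1$.

Write $b_m(u_t)=\tau^{-\gamma}$. Then $\tau$ decreases from $1$ to $0$, and $c_m(u_t)=\tau^{-\gamma-1}|\tau'|$. Hence
$$a_m(u_t)\ge\rho_m\tau^{-\gamma}|\tau'|^{2\gamma/n}.$$
Negative powers are convex, and $(1-\gamma)\int\tau^{-\gamma}|\tau'|\,dt=1$. Jensen's inequality gives $a_{m-1}(u)\ge\rho_m\,b_{m-1}(u)^{1-2\gamma/n}$. Since $1-2\gamma/n=-2(m-1)/n$, this says $\rho_{m-1}(u)\ge\rho_m$.

Next we use Perelman's strict entropy inequality ([P, §3.1]; see [C2, Theorems 1.2 and 1.3] with $m=\infty$). It states that on every closed manifold there is a smooth $w>0$ with $\int w^2=1$ and
$$\Big(\int|\nabla w|^2+\tfrac14Rw^2\Big)\exp\Big(-\frac2n\int w^2\log w^2\Big)<\frac{n\pi e}2.$$
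For this fixed $w$, the left side is the limit of $Q_g(w)$ as $m\to-\infty$.

With $L=-N$, evaluation at $u_*$ gives
$$\Lambda_{m,1}=\frac{n\pi(L+2)^2}{2(L+1)}\Big(\frac{L+1}{L+1+\frac n2}\Big)^{1+\frac{2m}n}\Big(\frac{\Gamma(L+1)}{\Gamma(L+1+\frac n2)}\Big)^{\frac2n},$$
which tends to $n\pi e/2$ as $m\to-\infty$. Thus $\rho_{m-j}<1$ for large integers $j$, and $\rho_m\le\rho_{m-j}<1$. ∎

## 5. Proof of Theorem D

Böhm [Bö, §3] constructed metrics $g_j$ on $S^5$ with $\mathrm{Ric}=4g_j$ that converge in the Gromov–Hausdorff sense to the spherical suspension of $S^2(1/\sqrt3)\times S^2(1/\sqrt3)$. The limit has diameter $\pi$ and volume $\frac23|S^5|$.

Noncollapsed volume convergence [CC] gives $\operatorname{Vol}(g_j)\to\frac23|S^5|$. By S.-Y. Cheng's comparison theorem [Cg], the first nonzero Laplace eigenvalue $\lambda_1(g_j)$ is at most the first Dirichlet eigenvalue of a ball of radius $\operatorname{diam}(g_j)/2$ in the unit sphere. Hence $\limsup\lambda_1(g_j)\le5$.

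Fix $0<m<1$, with $n=5$ and $k=1$.

*A minimizer exists.* Hölder's inequality gives $I_q^\beta\le I_p^\alpha\|w\|_{2^*}^2$. The sharp Sobolev inequality then gives $\Lambda_{m,1}\ge\frac{15}4|S^5|^{2/5}$. Since $\xi<\frac15$ and $R=20$,
$$\limsup Q_{g_j}(1)\le4\big(\tfrac23\big)^{2/5}|S^5|^{2/5}<\tfrac{15}4|S^5|^{2/5}.$$
For large $j$, Lemma 3 gives a smooth positive minimizer.

*It is not constant.* Let $\psi$ be a first eigenfunction whose square has mean one. Expanding at $u=1+\varepsilon\psi$ gives
$$\log\frac{\rho_m(1+\varepsilon\psi)}{\rho_m(1)}=\varepsilon^2\Big(\frac{(N-1)(N-2)}{n(n-1)}\lambda_1-(N-2)-\frac{m(N-1)}n\Big)+O(\varepsilon^3).$$
The coefficient of $\varepsilon^2$ is increasing in $\lambda_1$, and at $\lambda_1=n$ it equals $\frac{m(m-1)}{n(n-1)}<0$. So constants are not minimizers for large $j$. ∎
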